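\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title[Modular Hamiltonian of the massive free field]
{Modular Hamiltonian of the massive free field in a ball: high frequency asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular flow of a double cone in the vacuum of the free scalar field is explicit when the field is massless. For positive mass, it has long been conjectured that the generator differs from the massless one by a pseudodifferential operator of order zero. We reduce the problem to convolution equations on a finite interval and solve them asymptotically by means of a Hilbert boundary value problem. This gives three terms of the high frequency expansion of the generator, in every dimension and for every positive mass. For each fixed angular momentum the difference has order exactly zero. However, it is not a pseudodifferential operator, so the conjecture is false. In one space dimension its kernel is singular on the antidiagonal.
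\end{abstract}

\maketitle

\section{Introduction}

\subsection{The modular Hamiltonian}
Let $B$ be the unit ball in $\Real^d$, $d\ge1$, and let $\omega=(m^2-\nabla^2)^{1/2}$. The vacuum of the Klein--Gordon field of mass $m$ assigns to complex Cauchy data $u=(f,g)$, with $f,g\in C_c^\infty(B)$, the quadratic forms
\begin{equation}\label{Qpm}
Q_\pm(u)=\tfrac12\big\|\omega^{1/2}f\pm i\omega^{-1/2}g\big\|^2_{L^2(\Real^d)},\qquad Q=Q_++Q_- .
\end{equation}
Complete the space of data with respect to $Q$, and define the operator $P$ by $Q_+(\cdot,\cdot)=Q(\cdot,P\,\cdot)$. The map $u\mapsto\omega^{1/2}f+i\omega^{-1/2}g$ identifies the completion with the domain of the Tomita operator of the double cone over $B$. Under this identification, $\Delta=P^{-1}-1$ is the one-particle modular operator, see \cite{FG89,LM23}.

The modular flow $\Delta^{is}$ is the Hamiltonian flow with energy $\frac12\cE$, where
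\begin{equation}\label{Edef}
\cE(u)=Q\Big(u,(2P-1)\log\frac{P}{1-P}\,u\Big)=\langle f,M_+f\rangle+\langle g,M_-g\rangle .
\end{equation}
There is no cross term, because the substitution $g\mapsto-g$ exchanges $P$ and $1-P$. Thus $M_+$ and $M_-$, which we regard as quadratic forms, are the two blocks of the modular generator. For real data, $\frac12\cE(u)$ is the entropy of the corresponding coherent state relative to the vacuum \cite{CLR20}.

When $m=0$ and $d\ge2$, conformal symmetry makes the flow geometric \cite{HL82}, and \cite{LM23}
\begin{equation}\label{massless}
M_-=2\pi\beta,\qquad M_+=2\pi\Big(-\nabla\cdot\beta\nabla+\frac{d-1}{2}\Big),\qquad \beta=\frac{1-|x|^2}{2}.
\end{equation}

\subsection{Positive mass}
For $m>0$ this symmetry is lost. The flow is expected to become nonlocal in a mild way: its generator should be a pseudodifferential operator whose leading part is \eqref{massless}, see \cite{SW00,Sa06}. In the usual formulation \cite{BM10}, the massive and the massless generators are conjectured to differ by a pseudodifferential operator of order zero. Since $Q(u)$ is equivalent to $\|f\|^2_{H^{1/2}}+\|g\|^2_{H^{-1/2}}$, on Cauchy data this means that the corrections to $M_\pm$ are pseudodifferential operators of orders $\pm1$.

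The difficulty is that high frequencies correspond to points of the spectrum of $P$ which are exponentially close to $0$ or $1$. Even a smoothing perturbation of $P$ can therefore change \eqref{Edef} substantially. This leaves the following questions, some of which were studied numerically in \cite{BCM23}.

\begin{enumerate}
\item Is \eqref{massless} the leading part of the generator, and what is the order of the correction?
\item Is $M_-$ a multiplication operator?
\item How does it depend on the mass and on the angular momentum?
\item Are $M_\pm$ pseudodifferential operators?
\end{enumerate}

\noindent
We answer them by adapting a method developed in \cite{ACKM} for the linear filtering problem with fractional noises.

\section{The main results}

Throughout, $m>0$ and $d\ge 1$ are arbitrary. Let $Y$ be a real spherical harmonic of degree $\ell$, normalized in $L^2(S^{d-1})$, and put
\[
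\nu=\ell+\frac d2-1\ge-\frac12 .
\]
For $d=1$, the values $\ell=0,1$ correspond to even and odd functions. The \emph{sector} of $Y$ consists of the data whose components are radial functions multiplied by $Y$.

\subsection{General asymptotics}
Fix a real function $\chi\in C_c^\infty(0,1)$ and consider the wave packets
\begin{equation}\label{gk}
g_k(x)=\chi(|x|)\,e^{ik|x|}\,|x|^{(1-d)/2}\,Y(x/|x|).
\end{equation}
We also write $\beta(r)=(1-r^2)/2$.

\begin{thm}\label{thm:main}
As $k\to\infty$, each of the quantities $\langle g_k,M_-g_k\rangle$ and $k^{-2}\langle g_k,M_+g_k\rangle$ equals
\begin{equation}\label{main}
2\pi\int_0^1\bigg(\beta(r)+\frac{m\beta(r)}{k}-\frac{\nu\sqrt{m\beta(r)}}{k^{3/2}}\bigg)\chi(r)^2dr+O(k^{-2}).
\end{equation}
\end{thm}

\begin{rem}
\

\noindent
a) The first term is the massless one. The second shows that $M_-$ is never a multiplication operator and that it determines the mass. The third shows that its radial part is different for different values of $\ell$.

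\noindent
b) The remainder is not uniform in $m$ or $\ell$. The proof explores the regime $mk\gg1$, which an expansion in powers of the mass does not reach.

\noindent
c) A ball of radius $R$ reduces to the unit ball by scaling, with $m$ replaced by $mR$.
\end{rem}

The next theorem controls the correction on all data in a sector, uniformly up to the boundary.

\begin{thm}\label{thm:bound}
There is a constant $C=C(m,\nu)$ such that, for all $u=(f,g)$ in the sector of $Y$,
\begin{equation}\label{bound}
\Big|\cE(u)-2\pi\int_B\beta\,\big(|\nabla f|^2+|g|^2\big)dx\Big|\le C\,Q(u).
\end{equation}
For $d=1$ this bound holds for all data.
\end{thm}

\begin{rem}
By \eqref{main}, the left hand side of \eqref{bound} is comparable to $Q(u)$ on wave packets. Hence the correction has order exactly zero in each sector. For $d\ge2$ we do not prove that $C$ can be chosen independently of $\ell$.
\end{rem}

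\subsection{Failure of the conjecture}
By a pseudodifferential operator we mean an operator on $B$ with a symbol in a H\"ormander class $S^n_{1,0}$, of any order $n$.

\begin{thm}\label{thm:not}
For every $d\ge1$ and $m>0$, neither $M_+$ nor $M_-$ is the quadratic form of a pseudodifferential operator. For $d=1$, the distribution kernels of $M_\pm$ are singular at every point $(x,-x)$ with $0<|x|<1$.
\end{thm}

\section{Related literature}

\subsection{Exact results}
The modular flow of a wedge is a Lorentz boost for any mass \cite{BW75}. For double cones, Fredenhagen \cite{Fr85} compared the modular structure with that of wedges, and Figliolini and Guido \cite{FG89} expressed $\Delta$ through $\omega$ and the restriction to $B$. These formulas do not reveal the singularities of $\log\Delta$. An affirmative solution of the conjecture for $d=3$ was announced in the preprint \cite{BM10}, which to our knowledge has not been published. Later work \cite{BCM23} treats the form of the generator as unknown, and Theorem \ref{thm:not} rules out the affirmative answer on Cauchy data. For $d=1$, the R\'enyi entropies of an interval are related to the fifth Painlev\'e equation \cite{CH09}.

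\subsection{Perturbative and numerical results}
Arias, Blanco, Casini and Huerta \cite{ABCH17} argued that the leading local term does not depend on the mass. For fermions on an interval, the first order in $m$ was computed there and by Cadamuro, Fr\"ob and Minz \cite{CFM}; it contains terms concentrated on the antidiagonal. Bostelmann, Cadamuro and Minz \cite{BCM23} found numerical evidence that $M_-$ depends on the mass and on the angular momentum. Massive lattice chains were studied in \cite{EDTP20}.

\subsection{Equations on a finite interval}
Our strategy is that of Afterman, Chigansky, Kleptsyna and Marushkevych \cite{ACKM}, which in turn originates in \cite{Uk71}. The Laplace transform of a solution on a finite interval is entire, and this turns the equation into a Hilbert problem. After a scalar factorization, what remains is an integral equation whose operator vanishes asymptotically. The functional of interest is then recovered from the behaviour at infinity.

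To carry this out here we also use the steepest descent method of Deift and Zhou \cite{DZ93}, with the Bessel parametrix of \cite{KMVV04}. Our comparison problem is the one behind the confluent hypergeometric kernel \cite{DKV11}.

\subsection{Contribution of this paper}
We know of no earlier determination of a mass dependent term of the generator at a fixed $m>0$. Theorems \ref{thm:main} and \ref{thm:bound} prove the dependence observed in \cite{BCM23} and identify the part of the conjecture that survives. Theorem \ref{thm:not} disproves the conjecture itself. On the technical side, the interval in our equations is fixed. The role played by the time horizon in \cite{ACKM} is taken by the square root of the modular energy.

\section{Preliminaries}

\subsection{Notations, conventions and tools}
Multivalued functions take their principal values, and $\Phi^\pm$ denotes the limits of $\Phi$ on the real line from above and below. We write $[a]=\mathrm{diag}(a,1/a)$. The norm $\|\cdot\|$ is that of $L^2$. Unless stated otherwise, constants depend only on $m$, $\nu$ and $\chi$. The facts we need about the Coulomb wave functions $\sF_L$ and $\sH^\pm_L$ are collected in Appendix \ref{app}.

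Let $\cS$ be the class of entire functions
\[
G(z)=\int_{-1}^1e^{izt}\gamma(t)\,dt,\qquad \gamma\in C_c^\infty(-1,1).
\]
Its completion in $L^2\big(\Real,(1+|z|)^{2\kappa}dz\big)$ consists of all entire functions of exponential type at most $1$ with finite norm. Differentiation and point evaluations are bounded on this space. Replacing the weight on a bounded interval by any nonnegative integrable function gives an equivalent norm. Indeed, the form changes by a compact one and, by analyticity, remains positive definite.

\subsection{Proof preview}
In each sector, the data can be encoded by a function in $\cS$. The form $\cE$ is then an integral, over a parameter $\sigma$, of the inverses of convolution operators on $(-1,1)$. The symbol of such an operator is
\[
(E^2-m^2)^\nu\big(\one{E>m}+e^{2\pi\sigma}\one{E<-m}\big).
\]
Extend the convolution equation to the whole line and take its transform. The product of the symbol and the entire function $G$ then equals the source plus two terms, holomorphic in the upper and lower half-planes respectively. This is a Hilbert problem.

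Wave packets of frequency $k$ require $\sigma$ up to order $k$, so we solve this problem for large $\sigma$. In this limit the threshold $E=m$ has an exponentially small effect, and the solution is close to the massless one with the origin moved to $E=-m$. The shift produces the second term in \eqref{main}. The factorization of the symbol on the half-line $E<-m$ produces the third.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The Laplace transform}
The unitary Fourier transform of a test function $g$ in the sector of $Y$ equals $(-i)^\ell p^\ell\widetilde g(p)Y(\theta)$ at the point $p\theta$, where $\widetilde g$ is even and entire. The function $\phi_g(p)=p^{\nu+1/2}\widetilde g(p)$ is the unitary Hankel transform of order $\nu$ of the radial profile. For $u=(f,g)$ define
\[
\widehat u(E)=\frac{E\widetilde f(p)+i\widetilde g(p)}{\sqrt2},\qquad p^2=E^2-m^2 .
\]
For large complex $E$ we have $|p|\sim|E|$ and $|\Im\,p|=|\Im\,E|+O(1)$. Hence, by the Paley--Wiener theorem, $u\mapsto\widehat u$ maps the sector bijectively onto $\cS$. The inverse map separates $\widehat u$ into its odd and even parts. Since $p\,dp=E\,dE$,
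\[
Q_\pm(u)=\int_{\pm E>m}|\widehat u(E)|^2(E^2-m^2)^\nu dE .
\]
The sector reduces $P$, and from now on we identify it with $\cS$.

Put $z=E+m$, $\mu=2m$ and $\rho(z)=|z|^\nu|z-\mu|^\nu$, and define
\[
w(z)=\rho(z)\big(\one{z>\mu}+e^{2\pi\sigma}\one{z<0}\big),
\qquad
W_\pm(z)=\sqrt{\rho(z)}\;\widehat u\big(\pm(z-m)\big),\quad z>\mu .
\]
Then $\|W_\pm\|^2=Q_\pm(u)$. For $W\in L^2(\mu,\infty)$ let
\begin{equation}\label{Ndef}
\cN_\sigma(W)=\sup_{G\in\cS}\frac{\big|\int_\mu^\infty\overline W\sqrt\rho\,G\,dz\big|^2}{\int_\Real|G|^2w\,dz}\le\|W\|^2 .
\end{equation}
For $0<v<1$ let
\begin{equation}\label{ev}
e_v(u)=\sup_{G\in\cS}\frac{|Q_+(u,G)-Q_-(u,G)|^2}{vQ_+(G)+(1-v)Q_-(G)}\le\frac{Q_+(u)}{v}+\frac{Q_-(u)}{1-v}.
\end{equation}
Both bounds follow from the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:res}
Let $\sigma_0\ge0$ and $v_0=(1+e^{2\pi\sigma_0})^{-1}$. Then
\[
\cE(u)=\int_{v_0}^{1-v_0}e_v(u)\,dv+2\pi\sum_\pm\int_{\sigma_0}^\infty\cN_\sigma(W_\pm)\,d\sigma+O(e^{-\pi\sigma_0})Q(u).
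\]
\end{lem}

\begin{proof}
We have $e_v(u)=Q\big(u,(2P-1)^2(vP+(1-v)(1-P))^{-1}u\big)$. The spectral theorem and the identity
\[
\int_0^1\frac{dv}{vx+(1-v)y}=\frac{\log(x/y)}{x-y}
\]
give $\cE(u)=\int_0^1e_v(u)dv$.

Let $v=(1+e^{2\pi\sigma})^{-1}\le v_0$. With respect to the denominator in \eqref{ev}, the functional $Q_+(u,\cdot)$ has squared norm $\cN_\sigma(W_+)/v\le Q(u)/v$. The functional $Q_-(u,\cdot)$ has squared norm at most $2Q(u)$. Therefore
\[
e_v(u)=\cN_\sigma(W_+)/v+O(v^{-1/2})Q(u).
\]
Integrate this, using $|dv|=2\pi v(1-v)d\sigma$. The range $v\ge1-v_0$ is treated in the same way after the reflection $E\mapsto-E$.
\end{proof}

\subsection{The equivalent problem}
We will compare $w$ with the weight
\[
w_0(z)=|z|^{2\lambda}\big(\one{z>0}+e^{2\pi\sigma}\one{z<0}\big),\qquad\lambda=\nu+1 .
\]
Taking $\nu+1$ rather than $\nu$ makes $w_0$ locally integrable in all cases.

Consider the following Hilbert problem for a $2\times2$ matrix $\Phi(z)$ with columns $\mathbf y(z)$ and $\mathbf c(z)$. It is stated for $w$, with $\kappa=\nu$. The same problem will be used for $w_0$, with $\kappa=\lambda$.

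\begin{enumerate}
\item[(H1)] $\mathbf y$ is entire, $\mathbf c$ is holomorphic off the support of $w$, and $\det\Phi=-1$.
\item[(H2)] $\mathbf c^+-\mathbf c^-=2iw\,\mathbf y$ on $\Real\setminus\{0,\mu\}$, and $\mathbf c=O(|z-z_0|^{-1/2})$ near $z_0=0,\mu$.
\item[(H3)] $\Phi(z)=O(1)\big[\,|z|^{-\kappa}e^{|\Im z|}\,\big]$ as $z\to\infty$, for fixed $\sigma$.
\end{enumerate}

\begin{lem}\label{lem:kernel}
If $\Phi$ solves this problem, then
\[
\cK(z,z')=\frac{\det\big(\mathbf y(z),\mathbf y(z')\big)}{\pi(z-z')}
\]
is the reproducing kernel of the completion of $\cS$ in $L^2(w)$. In particular, for rapidly decreasing $W$,
\begin{equation}\label{NK}
\cN_\sigma(W)=\iint\overline{W(z)}\sqrt{\rho(z)}\,\cK(z,z')\sqrt{\rho(z')}\,W(z')\,dz\,dz'.
\end{equation}
\end{lem}

\begin{proof}
By (H1) and (H3), $\cK(\cdot,z')$ belongs to the completion. For $G\in\cS$ and $\Im\,z'>0$, condition (H2) gives
\[
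\int_\Real G(z)\cK(z,z')w(z)dz=\frac1{2\pi i}\int_\Real G(z)\,\frac{\det\big(\mathbf c^+(z)-\mathbf c^-(z),\mathbf y(z')\big)}{z-z'}\,dz .
\]
By (H3), $G\mathbf c$ decays rapidly in both half-planes, so the two contours can be closed. The only residue is $G(z')\det(\mathbf c(z'),\mathbf y(z'))=G(z')$. The identity extends to real $z'$ by continuity. Since the weight is real, the kernel is real and symmetric on $\Real^2$, and \eqref{NK} follows.
\end{proof}

For the weight $w_0$ the problem is explicit. Write $\sF(z)=\sF_\lambda(\sigma,z)$, $\sA=\sF'+\lambda\sF/z$, and $\sH(z)=\sH_\lambda^\pm(\sigma,z)$ for $\pm\Im\,z>0$. By \eqref{Fint}--\eqref{refl}, a solution is
\[
\Phi_0(z)=\begin{pmatrix}\sF&\sH\\ \sA&\sH'+\lambda\sH/z\end{pmatrix}[z^{-\lambda}].
\]
Its second column is bounded near $0$, because $\lambda\ge\frac12$. Let $\cK_0$ be the corresponding kernel, and let $\cN^0_\sigma$ be defined by \eqref{Ndef} with $\rho$, $w$ and $\mu$ replaced by $|z|^{2\lambda}$, $w_0$ and $0$.

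The form $\cN_\sigma^0$ can be diagonalized. Put
\[
\psi_s(z)=\sqrt{\frac{2}{\pi z}}\,\sF_{\lambda-1/2}(s,z),\qquad
\cD V=\frac12\Big((zV')'+zV-\frac{\lambda^2}{z}V\Big).
\]
Then $\cD\psi_s=s\psi_s$. By Lemma \ref{lem:planch}, the transform $\check V(s)=\int_0^\infty V\psi_s\,dz$ is unitary from $L^2(\Real_+)$ onto $L^2(\Real)$.

\begin{lem}\label{lem:model}
If $G\in\cS$ and $c(s)$ is the transform of $z^\lambda G$, then
\begin{equation}\label{neg}
\int_{-\infty}^0|G|^2|z|^{2\lambda}dz=\int_\Real e^{-2\pi s}|c(s)|^2ds .
\end{equation}
For every $W\in L^2(\Real_+)$,
\begin{equation}\label{N0}
\cN_\sigma^0(W)=\int_\Real\frac{|\check W(s)|^2}{1+e^{2\pi(\sigma-s)}}\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $L=\lambda-\frac12$. By \eqref{Fint}, the function $\varphi_s=z^{-\lambda}\psi_s$ is entire and satisfies $\varphi_s(-z)=e^{-\pi s}\varphi_{-s}(z)$. Apply Fourier inversion to $\gamma(t)(1-t^2)^{-L}$ in the variable $\tau$ of \eqref{Fint}. This gives $G=\int c(s)\varphi_s\,ds$, where $c(s)c_L(s)$ ranges over the Fourier transforms of $C_c^\infty(\Real)$ as $G$ ranges over $\cS$. Unitarity on each half-line now yields \eqref{neg}, and also
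\[
\int|G|^2w_0\,dz=\int\big(1+e^{2\pi(\sigma-s)}\big)|c(s)|^2ds .
\]
By Stirling's formula, $(1+e^{-2\pi s})c_L(s)^{-2}$ is comparable to $(1+|s|)^{2L+1}$. Hence the functions $c$ are dense in this weighted space, and \eqref{N0} follows by duality.
\end{proof}

\subsection{Asymptotic analysis}

\subsubsection{Large $\sigma$ asymptotics}
Let
\[
T=\sqrt{8\sigma},\qquad h(z)=z^{-1}(1-\mu/z)^{\nu/2},\qquad \mathbf v(z)=\big(\sF(z),\,2\sA(z)/T\big)^\top .
\]
The function $h$ is holomorphic for $|z|>\mu$, where $w=h^2w_0$ on the real line. Also $z^\lambda h=\sqrt\rho$ for $z>\mu$.

\begin{lem}\label{lem:large}
There is $\sigma_*\ge1$ such that, for $\sigma\ge\sigma_*$, the Hilbert problem with the weight $w$ is solvable and, for $|z|,|z'|\ge3\mu$,
\begin{equation}\label{Kexp}
(zz')^\lambda\Big(h(z)h(z')\cK(z,z')-\cK_0(z,z')\Big)=\frac{T}{2\pi}\sum_{j,l\ge1}\frac{\det\big(C_{jl}\mathbf v(z),\mathbf v(z')\big)}{z^j\,z'^{\,l}} .
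\end{equation}
Here $z^\lambda z'^{\,\lambda}$ is abbreviated to $(zz')^\lambda$. The matrices $C_{jl}$ satisfy $\|C_{jl}\|\le C(3\mu)^{j+l}$, uniformly in $\sigma$, and the lower left entry of $C_{11}$ is $\nu\sqrt\mu+O(1/T)$.
\end{lem}

\begin{proof}
Rescale all solutions by
\[
\widetilde\Phi=\mathrm{diag}\big(T^{1/2},2T^{-1/2}\big)\,\Phi\,\big[\sqrt2\,e^{\pi\sigma}\big].
\]
The determinant becomes $-2$. The jump becomes right multiplication by the upper triangular unipotent matrix with the entry $i\rho$ on $z<0$ and $ie^{-2\pi\sigma}\rho$ on $z>\mu$.

\medskip\noindent
1. \emph{Factorization.} Let $\zeta=T\sqrt z$ and
$U(z)=[z^{1/4}]\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Suppose that $X$ is holomorphic and nonzero off $(-\infty,0]$, that $\varpi$ is holomorphic and nonzero in the left half-plane, and that $X^+X^-=\varpi$ on the negative axis. Define, for $\pm\Im\,z>0$,
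\[
\Pi_{X,\varpi}(z)=U(z)\begin{pmatrix}1&0\\ \mp i\,\one{\Re z<0}\,X^2\varpi^{-1}e^{-2\zeta}&1\end{pmatrix}\big[e^\zeta/X\big].
\]
On the negative axis $U^+=U^-\left(\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right)$ and $\zeta^+=-\zeta^-$. It follows that
\[
\Pi^+=\Pi^-\begin{pmatrix}1&i\varpi\\0&1\end{pmatrix}
\]
there. On any fixed circle around the origin, $\Pi\,[e^{-\zeta}]$ and its inverse are bounded uniformly in $T$. Direct multiplication also shows that, for a scalar function $q$,
\begin{equation}\label{match}
U[\delta]U^{-1}\;\Pi_{X_0,\varpi_0}\,[q]^{-1}=\Pi_{X,\,q^2\varpi_0},\qquad\delta=X_0\,q/X .
\end{equation}
For our weight the scalar factorization is explicit. We take
\[
\varpi(z)=(-z)^\nu(\mu-z)^\nu,\qquad X(z)=z^{\nu/2}\big(\sqrt\mu+\sqrt z\,\big)^\nu .
\]

\medskip\noindent
2. \emph{The two local solutions.} By \eqref{volk} and the large argument asymptotics of Bessel functions \cite[\S10.40]{DLMF},
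\begin{equation}\label{out}
\widetilde\Phi_0=\big(I+O(1/T)\big)\,\Pi_{z^\lambda,(-z)^{2\lambda}},\qquad|z|=2\mu .
\end{equation}
The estimate of the second row follows from that of the first by Cauchy's formula on discs of radius $1/T$.

Near the origin we use
\[
\Phi_B(z)=\sqrt{2T}\begin{pmatrix}\sqrt{\pi z}\,I_{\nu+1}(\zeta)&\sqrt{z/\pi}\,K_{\nu+1}(\zeta)\\ \sqrt\pi\,I_\nu(\zeta)&-K_\nu(\zeta)/\sqrt\pi\end{pmatrix}[z^{-\nu/2}].
\]
Its first column is entire and its determinant is $-2$. Its second column is $O(|z|^{-1/2})$ at the origin, and its jump entry on the negative axis is $i|z|^\nu$. The same Bessel asymptotics give
\begin{equation}\label{in}
\Phi_B=\big(I+O(1/T)\big)\,\Pi_{z^{\nu/2},(-z)^\nu},\qquad|z|=\mu/2 .
\end{equation}

Apply \eqref{match} with $q=h$ in the case of \eqref{out}, and with $q=(\mu-z)^{\nu/2}$ in the case of \eqref{in}. In both cases $q^2\varpi_0=\varpi$, and respectively
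\[
\log\delta=-\nu\operatorname{artanh}\sqrt{\mu/z},\qquad\log\delta=-\nu\operatorname{artanh}\sqrt{z/\mu}.
\]
Denote the corresponding matrices
\begin{equation}\label{Rmat}
U[\delta]U^{-1}=\begin{pmatrix}\cosh\log\delta&\sqrt z\,\sinh\log\delta\\ \sinh(\log\delta)/\sqrt z&\cosh\log\delta\end{pmatrix}
\end{equation}
by $R_\infty(z)$ and $R_0(z)$. They are unimodular and independent of $\sigma$. Since $\log\delta$ is odd in $\sqrt z$, the first is holomorphic for $|z|>\mu$, including infinity, and the second is holomorphic for $|z|<\mu$.

\medskip\noindent
3. \emph{The auxiliary integral equation.} Define
\[
\Psi(z)=\begin{cases}
R_0\,\Phi_B\,\big[(\mu-z)^{-\nu/2}\big],&|z|<\mu/2,\\[2pt]
\Pi_{X,\varpi}\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right),&\mu/2<|z|<2\mu,\\[2pt]
R_\infty\,\widetilde\Phi_0\,[h]^{-1},&|z|>2\mu,
\end{cases}
\qquad
\xi(z)=\frac{e^{-2\pi\sigma}}{2\pi}\int_\mu^{3\mu}\frac{\rho(t)}{t-z}\,dt .
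\]
This matrix has the required determinant, jumps on the real line, and behaviour at $0$, $\mu$ and $\infty$. It has additional jumps on the contour $\Gamma$ formed by the two circles and the two segments of the imaginary axis between them.

Orient $\Gamma$ and let $J=\Psi^-(\Psi^+)^{-1}$ on it. Then $J=I+O(1/T)$ uniformly. On the circles this follows from \eqref{match}, \eqref{out} and \eqref{in}, since $\xi e^{2\zeta}$ is exponentially small. On the segments it holds because $e^{-2\zeta}$ is exponentially small there.

Let $\mathcal C$ be the Cauchy integral over $\Gamma$. Its boundary value $\mathcal C^-$ is bounded on $L^2(\Gamma)$. Hence the operator in the equation
\[
S^-=I+\mathcal C^-\big(S^-(J-I)\big)
\]
has norm $O(1/T)$, and the equation is uniquely solvable for large $\sigma$. The function $S=I+\mathcal C\big(S^-(J-I)\big)$ satisfies $S^+=S^-J$ and
\[
S(z)=I+O\big(1/(T|z|)\big),\qquad|z|\ge3\mu .
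\]
Thus $S\Psi$ has equal $L^2$ boundary values on the two sides of $\Gamma$, and it continues analytically across $\Gamma$. At the points where $\Gamma$ meets the real line, the triangular jump is removed first and the same argument applies. The determinant of $S\Psi$ has only removable singularities, so it equals $-2$ by Liouville's theorem. Hence $\widetilde\Phi=S\Psi$ is the rescaled solution.

\medskip\noindent
4. \emph{Expansion at infinity.} The matrix $R(z)=R_\infty(\infty)^{-1}S(z)R_\infty(z)$ is unimodular, holomorphic and uniformly bounded for $|z|\ge3\mu$, and $R(z)=I+R_1/z+\cdots$. By \eqref{Rmat}, $R_\infty(\infty)$ is upper triangular and unipotent, and the lower left entry of $R_\infty(z)$ is $-\nu\sqrt\mu/z+O(z^{-2})$. So the lower left entry of $R_1$ is $-\nu\sqrt\mu+O(1/T)$.

Undoing the rescaling gives
\[
(zz')^\lambda h(z)h(z')\cK(z,z')=\frac T{2\pi}\,\frac{\det\big(R(z')^{-1}R(z)\mathbf v(z),\,\mathbf v(z')\big)}{z-z'} .
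\]
With $R=I$, the right hand side is $(zz')^\lambda\cK_0$. Finally, expand
\[
\frac{R(z')^{-1}R(z)-I}{z-z'}=\sum_{j,l\ge1}C_{jl}\,z^{-j}z'^{\,-l}.
\]
Then $C_{11}=-R_1$, and the bounds on $C_{jl}$ are Cauchy's estimates.
\end{proof}

\subsubsection{Integration over $\sigma$}
Let $r_0=6\mu+1$. Fix a smooth function $0\le\eta\le1$, equal to $0$ for $z\le2r_0$ and to $1$ for $z\ge3r_0$. Let $\vartheta(z/k_n)$, with $k_n=2^nr_0$ and $n\ge0$, be a smooth partition of unity on $[2r_0,\infty)$, where $\vartheta$ is supported in $[1,4]$.

For either choice of sign put $W=\eta W_\pm$ and $W_n=\vartheta(\cdot/k_n)W$, and let
\[
a_j(\sigma)=\int W\sF z^{-j}dz,\qquad b_j(\sigma)=\int W\sA z^{-j}dz .
\]

\begin{lem}\label{lem:int}
For $\sigma_0\ge\sigma_*$,
\begin{multline}\label{int}
\int_{\sigma_0}^\infty\cN_\sigma(W_\pm)d\sigma=\langle W,(\cD-\sigma_0)W\rangle+I_1-\frac{2\nu\sqrt m}{\pi}\,I_2\\
+O\bigg(\Big(\sum_nk_n^{-1/2}\|W_n\|_{H^2}\Big)^2+e^{-\pi\sigma_0/2}Q(u)\bigg),
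\end{multline}
where
\begin{equation}\label{I2}
I_2=\int_{\sigma_0}^\infty\sqrt\sigma\,|a_1(\sigma)|^2d\sigma\le C\Big(\sum_nk_n^{-1/4}\|W_n\|_{H^2}\Big)^2 .
\end{equation}
For every $G\in\cS$, with $V=W-z^\lambda G$ on $\Real_+$, the term $I_1$ satisfies
\begin{equation}\label{I1}
0\le I_1\le Ce^{2\pi\sigma_0}\int_{-\infty}^0|G|^2|z|^{2\lambda}dz+C\sigma_0\big(\|V\|^2+\|\cD V\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Kexp}, \eqref{volk} and the maximum principle, $\cK=O(e^{-2\pi\sigma+CT})$ on compact sets. Hence $\cN_\sigma(W_\pm-W)\le Ce^{-\pi\sigma}Q(u)$. Since $\cN_\sigma^{1/2}$ is a seminorm dominated by $\|\cdot\|$, replacing $W_\pm$ with $W$ produces the last error term in \eqref{int}.

Substituting \eqref{Kexp} into \eqref{NK} gives
\[
\cN_\sigma(W)=\cN_\sigma^0(W)-\frac{\nu\sqrt\mu\,T}{2\pi}|a_1|^2+O\big(n_\sigma(W)^2\big),
\]
with the seminorm
\[
n_\sigma(W)=|a_1|+T\sum_{j\ge2}(3\mu)^j|a_j|+\sum_{j\ge1}(3\mu)^j|b_j| .
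\]
Note that $\sqrt\mu\,T=4\sqrt{m\sigma}$.

To estimate the integrals, suppose first that $W$ is supported in $[k,4k]$ with $k\ge r_0$. The Coulomb equation reads
\[
2\sigma\sF=z\big(\sF''+\sF-\lambda(\lambda+1)z^{-2}\sF\big).
\]
Moving the derivatives onto $W$ and applying Lemma \ref{lem:planch}, we get
\[
\int_\Real\big(|a_j|^2+|b_j|^2+k^{-2}\sigma^2|a_j|^2\big)d\sigma\le Cj^4k^{1-2j}\|W\|_{H^2}^2 .
\]
By H\"older's inequality, and since $3\mu/k\le\frac12$,
\[
\int_{\sigma_0}^\infty n_\sigma(W)^2d\sigma\le Ck^{-1}\|W\|^2_{H^2},\qquad I_2\le Ck^{-1/2}\|W\|^2_{H^2}.
\]
For general $W$, apply these bounds to each $W_n$ and use Minkowski's inequality.

Finally, \eqref{N0} gives $\int_{\sigma_0}^\infty\cN_\sigma^0(W)d\sigma=\langle W,(\cD-\sigma_0)W\rangle+I_1$, where
\[
I_1=\frac1{2\pi}\int_\Real|\check W(s)|^2\log\big(1+e^{2\pi(\sigma_0-s)}\big)ds .
\]
Write $W=z^\lambda G+V$. For the first part use $\log(1+e^x)\le e^x$ and \eqref{neg}. For the second use $\log(1+e^x)\le1+|x|$ and the fact that $\cD V$ has the transform $s\check V(s)$. This proves \eqref{I1}.
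\end{proof}

\subsubsection{High frequency asymptotics}
Let $u=(0,g_k)$ and $\alpha=0$, or $u=(g_k,0)$ and $\alpha=1$. Then $\widehat u$ is even or odd, so the two signs contribute equally in Lemma \ref{lem:res}. With $\phi=\phi_{g_k}$ we have, up to a constant phase,
\[
W_+=2^{-1/2}E^\alpha p^{-1/2}\phi(p),\qquad \phi(p)=\int_0^1\sqrt{pr}\,J_\nu(pr)\chi(r)e^{ikr}dr .
\]

Call a family of functions \emph{negligible} if all its Schwartz seminorms are $O(k^{-N})$ for every $N$. The Poisson integral for $J_\nu$ and integration by parts show that $\widehat u$ is negligible on $|E|\le k/2$. For larger $E$, insert the Hankel expansion of $J_\nu$ and expand the slowly varying factors around $E=k$. Up to constant phases and negligible terms, this gives
\begin{equation}\label{packet}
\phi(p)=(\mathcal F\chi_k)(p-k),\qquad z^\lambda W(z)=2^{-1/2}k^{\lambda+\alpha-1/2}(\mathcal F\widetilde\chi_k)(z-m-k).
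\end{equation}
Here $W=\eta W_+$ and $\mathcal F$ is the unitary Fourier transform. The functions $\chi_k$ and $\widetilde\chi_k$ are supported in $\operatorname{supp}\chi$ and equal $\chi+O(1/k)$ in $C^\infty$. In particular, $Q(u)=O(k^{2\alpha-1})$.

Choose $\sigma_0$ by $e^{2\pi\sigma_0}=k^4$. Then the error terms in Lemma \ref{lem:res} and in \eqref{int} are $O(k^{2\alpha-2})$. We evaluate the remaining terms in turn.

\medskip\noindent
1. \emph{The middle range of $v$, and $I_1$.} Let $\varkappa$ be a Schwartz function such that $\int e^{-izt}\varkappa(z)dz$ equals $1$ near $t=0$ and vanishes for $|t|\ge\frac12(1-\max\operatorname{supp}\chi)$. If $\theta$ is smooth and $\theta^{(j)}=O(|z|^{-j})$ for all $j\ge0$, then $\theta*\varkappa-\theta$ is a Schwartz function. Consequently $G=(\theta*\varkappa)\widehat u$ belongs to $\cS$ and differs from $\theta\widehat u$ by a negligible function. This remains true if the bounds on $\theta$ grow polynomially in $k$.

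Take $\theta$ equal to $1/v$ for $E\ge1$ and to $-1/(1-v)$ for $E\le-1$. The resulting $G$ attains the upper bound in \eqref{ev} up to $O(k^{-N})$, uniformly for $v_0\le v\le1-v_0$. Hence
\[
\int_{v_0}^{1-v_0}e_v(u)\,dv=2\pi\sigma_0Q(u)+O(k^{-N}),
\]
which cancels the two terms $-2\pi\sigma_0\|W\|^2$ coming from \eqref{int}.

Next take $\theta=\eta h$. Then $V=W-z^\lambda G$ is $z^\lambda$ times a negligible function, and $G$ is negligible on $z<0$. So \eqref{I1} gives $I_1=O(k^{-N})$.

\medskip\noindent
2. \emph{The local term.} We have
\begin{equation}\label{Dform}
\langle W,\cD W\rangle=\frac12\int\Big(z|W|^2-z|W'|^2-\frac{\lambda^2}z|W|^2\Big)dz .
\end{equation}
Change the variable to $p$, using $z=p+m+O(1/p)$ and $dz/dp=1+O(p^{-2})$. The cross term in $|W'|^2$ is a multiple of $(|\phi|^2)'/p$, and we integrate it by parts. The result is
\[
\langle W,\cD W\rangle=\frac14\int_{k/2}^\infty p^{2\alpha}\Big(1+\frac mp\Big)\big(|\phi|^2-|\phi'|^2\big)dp+O(k^{2\alpha-2}).
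\]
By unitarity of the Hankel transform and Bessel's equation,
\[
\int_{k/2}^\infty\big(|\phi|^2-|\phi'|^2\big)dp=\int_0^1(1-r^2)\chi^2dr+O(k^{-2}).
\]
Since $\chi$ is real, $|\mathcal F\chi|$ and $|(\mathcal F\chi)'|$ are even. By \eqref{packet}, the first moment of $|\phi|^2-|\phi'|^2$ about $p=k$ is therefore $O(1/k)$. Taylor expansion at $p=k$ now gives
\begin{equation}\label{local}
\langle W,\cD W\rangle=\frac12k^{2\alpha}\Big(1+\frac mk\Big)\int_0^1\beta\chi^2dr+O(k^{2\alpha-2}).
\end{equation}

\medskip\noindent
3. \emph{The term $I_2$.} By \eqref{Fint} and \eqref{packet}, up to a constant phase and an error $O((k+\sigma)^{-N})$,
\[
a_1(\sigma)=\sqrt\pi\,c_\lambda(\sigma)\,k^{\lambda+\alpha-1/2}\int e^{i(k+m)t-i\sigma\tau(t)}\,\widetilde\chi_k(t)(1-t^2)^\lambda dt .
\]
Here $\tau'=1/\beta$, and $\tau''=t/\beta^2$ is positive near $\operatorname{supp}\chi$. Unless $\sigma/k$ lies in a small neighbourhood of $\beta(\operatorname{supp}\chi)$, there is no stationary point and $a_1=O((k+\sigma)^{-N})$. In that neighbourhood put $\sigma=k\beta(t)$. Stirling's formula gives
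\[
c_\lambda(\sigma)^2=\frac{\sigma^{-2\lambda-1}}{2\pi\,4^{\lambda+1}}\big(1+O(1/\sigma)\big),
\]
and the method of stationary phase yields
\[
|a_1(\sigma)|^2|d\sigma|=\frac\pi4k^{2\alpha-2}\big(\chi(t)^2+O(1/k)\big)dt .
\]
Consequently
\begin{equation}\label{third}
I_2=\frac\pi4k^{2\alpha-3/2}\int_0^1\sqrt\beta\,\chi^2dr+O(k^{2\alpha-5/2}).
\end{equation}

\medskip
Altogether,
\[
\cE(u)=4\pi\langle W,\cD W\rangle-8\nu\sqrt m\,I_2+O(k^{2\alpha-2}).
\]
Substituting \eqref{local} and \eqref{third} gives \eqref{main}. \qed

\section{Proof of Theorem \ref{thm:bound}}

\subsection{Reduction to a differential operator}
Let $u$ be any datum in the sector, and take $\sigma_0=\sigma_*$. By \eqref{ev}, the first integral in Lemma \ref{lem:res} is $O(Q(u))$. Differentiation is bounded on the completion of $\cS$, so $\|W\|^2_{H^2}\le CQ(u)$ for $W=\eta W_\pm$. Hence $I_2$ and the error term in \eqref{int} are $O(Q(u))$.

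To estimate $I_1$, write $W=\eta\sqrt\rho\,G_1$ with $G_1(z)=\widehat u(\pm(z-m))$. Fix $G_0\in\cS$ with $G_0(0)=1$, and apply \eqref{I1} to
\[
G(z)=\frac{G_1(z)-G_1(0)G_0(z)}{z}\in\cS .
\]
Since $\lambda=\nu+1$, the integral in \eqref{I1} is $O(Q(u))$. On bounded sets, $G$ and its derivatives are $O(Q(u)^{1/2})$, and near the origin
\[
2\cD(z^\lambda G)=z^\lambda\big(zG''+(2\lambda+1)G'+zG\big).
\]
For $z\ge3r_0$,
\[
V=(\sqrt\rho-z^\nu)G_1+G_1(0)z^\nu G_0,\qquad\sqrt\rho-z^\nu=O(z^{\nu-1}).
\]
The extra factor $1/z$ compensates for the coefficient $z$ in $\cD$. Thus $\|V\|^2+\|\cD V\|^2\le CQ(u)$, and
\begin{equation}\label{red}
\cE(u)=2\pi\sum_\pm\langle\eta W_\pm,\cD\eta W_\pm\rangle+O(Q(u)).
\end{equation}

\subsection{Return to Cauchy data}
We have $W_\pm=(2p)^{-1/2}(\pm E\phi_f+i\phi_g)$, with $E=\sqrt{p^2+m^2}$. Insert this into \eqref{Dform}. Every term that carries an extra factor $1/p$, or is supported in a bounded set, is $O(Q(u))$. The mixed terms cancel when the two signs are added. Hence the sum in \eqref{red} equals
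\[
\frac12\int\eta^2\Big(|\phi_g|^2-|\phi_g'|^2+p^2|\phi_f|^2-p^2|\phi_f'|^2\Big)dp+O(Q(u)).
\]

On the other hand, multiplication by $x$ becomes the gradient after the Fourier transform. Apply Plancherel's theorem to $\int(1-|x|^2)(|g|^2+|\nabla f|^2)dx$ and pass to polar coordinates. For fixed $\ell$, the angular derivatives carry extra factors $1/p$. We obtain the same integral over $p$, without the factor $\frac12$, up to $O(Q(u))$. This proves \eqref{bound}.

For $d=1$ there are only two sectors. They are orthogonal with respect to all three forms in \eqref{bound}, so the bound holds for all data. \qed

\section{Proof of Theorem \ref{thm:not}}

We give the argument for $M_-$. For $M_+$, all expressions are multiplied by $k^2$.

\subsection{Dimension $d=1$}
By Theorem \ref{thm:bound}, $M_-$ has a distribution kernel. Let $g^{R}(x)=\chi(x)e^{ikx}$ and $g^{L}(x)=g^{R}(-x)$. The functions $(g^R\pm g^L)/\sqrt2$ are the packets \eqref{gk} with $\nu=\mp\frac12$. Subtracting the two expansions \eqref{main} gives
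\[
\Re\,\langle g^R,M_-g^L\rangle=\pi\sqrt m\,k^{-3/2}\int_0^1\sqrt\beta\,\chi^2dr+O(k^{-2}).
\]
Suppose the kernel were smooth near $(x,-x)$ for some $0<x<1$. For $\chi\ne0$ supported close to $x$, the left hand side would then be $O(k^{-N})$ for all $N$, a contradiction. The case $x<0$ follows by reflection. Kernels of pseudodifferential operators are smooth off the diagonal, so $M_-$ is not such an operator.

\subsection{Dimensions $d\ge2$}
Suppose that $M_-$ is the form of an operator $A$ with a symbol in $S^n_{1,0}$, and fix $\chi\ne0$. We use the asymptotic expansion of a pseudodifferential operator on an oscillating function \cite[Ch.~VIII, \S7]{Ta81}. For a smooth amplitude $b$ with compact support in $B\setminus\{0\}$, it states that, on compact subsets of $B\setminus\{0\}$,
\[
e^{-ik|x|}A\big(e^{ik|x|}b\big)=L_kb+O(k^{n-N/2}),
\]
where $L_k$ is a differential operator of order less than $N$ that does not depend on $b$. Fix $N\ge\max(1,2n+4)$. Integrating over the radial variable gives, for each $Y$,
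\[
\langle g_k,M_-g_k\rangle=\langle Y,D_kY\rangle_{L^2(S^{d-1})}+O(k^{-2}),
\]
where $D_k$ is a differential operator on the sphere, of order less than $N$ and independent of $Y$.

Average this over an orthonormal basis of harmonics of degree $\ell$. The operator $D_k$ may then be replaced with its average over $O(d)$, which is a polynomial in the Laplace--Beltrami operator. The eigenvalue of the latter is $-\ell(\ell+d-2)=(d/2-1)^2-\nu^2$. Therefore, for each fixed $\ell$, the expression \eqref{main} equals $q_k(\nu^2)+O(k^{-2})$, where $q_k$ is a polynomial of degree less than $N$.

Take the $N$-th divided difference with respect to $\nu^2$ at the points corresponding to $\ell=0,\dots,N$. It annihilates $q_k$ and the first two terms of \eqref{main}. It does not annihilate $\nu=\sqrt{\nu^2}$, because the $N$-th derivative of the square root has no zeros on $(0,\infty)$. We obtain $k^{-3/2}=O(k^{-2})$, a contradiction. \qed

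\appendix
\section{Coulomb wave functions}\label{app}

\subsection{Definitions and symmetries}
Let $L\ge0$ and $s\in\Real$. The regular solution of the equation
\[
y''=\big(2s/z-1+L(L+1)/z^2\big)y
\]
is, see \cite[Ch.~13 and 33]{DLMF},
\begin{equation}\label{Fint}
\begin{gathered}
\sF_L(s,z)=c_L(s)\,z^{L+1}\int_{-1}^1e^{izt-is\tau(t)}(1-t^2)^L\,dt,\\
\tau(t)=\log\frac{1+t}{1-t},\qquad c_L(s)=\frac{e^{-\pi s/2}}{2^{L+1}|\Gamma(L+1+is)|}.
\end{gathered}
\end{equation}
The irregular solutions $\sH_L^\pm$ are determined by
\[
\sH^\pm_L(s,z)\sim\exp\Big(\pm i\big(z-s\log2z-\tfrac\pi2L+\arg\Gamma(L+1+is)\big)\Big)
\]
as $z\to\infty$ in the closed upper and lower half-plane, respectively. They satisfy
\begin{equation}\label{wronsk}
\sH_L^+-\sH_L^-=2i\sF_L,\qquad\sF_L(\sH_L^\pm)'-\sF_L'\sH_L^\pm=-1 .
\end{equation}
From \eqref{Fint} and the asymptotics at infinity, for $x>0$,
\begin{equation}\label{refl}
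\begin{aligned}
\sF_L(s,xe^{\pm i\pi})&=e^{\pm i\pi(L+1)-\pi s}\,\sF_L(-s,x),\\
\sH^\pm_L(s,xe^{\pm i\pi})&=e^{\mp i\pi L+\pi s}\,\sH^\mp_L(-s,x).
\end{aligned}
\end{equation}

\subsection{Large parameter asymptotics}
The functions $\sF_L$ and $\sH_L^\pm$ are Kummer functions with parameters $a=L+1\pm is$ and $b=2L+2$. Their large $a$ expansions, due to Slater and Olver, were proved on the whole Riemann surface of the logarithm by Volkmer \cite{Vo16}. We need only the first terms. With $\zeta=\sqrt{8sz}$, as $s\to+\infty$, uniformly on compact subsets of that surface,
\begin{equation}\label{volk}
\begin{aligned}
\sF_L&=A_0\sqrt z\,\Big(I_{2L+1}(\zeta)\big(1+O(s^{-1})\big)+O(s^{-1/2})I_{2L+2}(\zeta)\Big),\\
\sH_L^\pm&=A_\pm\sqrt z\,\Big(K_{2L+1}(\zeta)\big(1+O(s^{-1})\big)+O(s^{-1/2})K_{2L+2}(\zeta)\Big).
\end{aligned}
\end{equation}
By Stirling's formula one can take $A_0=\sqrt\pi\,e^{-\pi s}$. The Wronskian in \eqref{wronsk} then gives $A_0A_\pm=2+O(s^{-1/2})$.

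\subsection{The Plancherel formula}
The following expansion theorem is classical. We include a short proof to fix the constant.

\begin{lem}\label{lem:planch}
The map $V\mapsto\sqrt{2/\pi}\int_0^\infty V(z)\sF_L(s,z)z^{-1/2}dz$ extends to a unitary operator from $L^2(\Real_+)$ onto $L^2(\Real)$.
\end{lem}

\begin{proof}
The functions $V_\varphi=z^{L+1/2}e^{-z\cot\varphi}$, with $0<\varphi<\pi/2$, span a dense subspace of $L^2(\Real_+)$. By the formula for the Laplace transform of Kummer's function \cite[\S13.10]{DLMF}, the image of $V_\varphi$ is
\[
\sqrt{2/\pi}\;2^L(\sin\varphi)^{2L+2}\,|\Gamma(L+1+is)|\,e^{(2\varphi-\pi/2)s}.
\]
The images span a dense subspace of $L^2(\Real)$, by uniqueness of the two-sided Laplace transform. The Meixner--Pollaczek integral
\[
\int_\Real|\Gamma(L+1+is)|^2e^{(2\varphi-\pi)s}ds=\frac{2\pi\Gamma(2L+2)}{(2\sin\varphi)^{2L+2}},\qquad0<\varphi<\pi,
\]
shows that the inner product of two images equals
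\[
\Gamma(2L+2)(\cot\varphi+\cot\varphi')^{-2L-2}=\langle V_\varphi,V_{\varphi'}\rangle .\qedhere
\]
\end{proof}

\end{document}
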